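\documentclass{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{H}}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\bh}{\fb(\fh)}
\newcommand{\bk}{\fb(\fk)}
\newcommand{\ah}{\mathfrak{A}(\fh)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the $q$-purity criterion for boundary weight maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CP-flow is $q$-pure when any two of its flow subordinates are comparable.
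Jankowski, Markiewicz and Powers determined the $q$-pure CP-flows whose boundary
weight map has range rank one over a separable Hilbert space $\fk$. We give a
short proof of their theorem directly from the definitions. The same method
yields their cocycle conjugacy criterion without the assumption
$\dim\fk<\infty$. It also shows that a $q$-weight map of range rank two is never
$q$-pure, with no assumption on unitality or type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fh$ be a separable Hilbert space. A CP-semigroup on $\bh$ is a pointwise
weakly continuous one-parameter semigroup of normal completely positive
contractions. It is an E$_0$-semigroup if it consists of unital
$*$-endomorphisms. For the general theory, including type, index and cocycle
conjugacy, see Arveson~\cite{arveson}.

A CP-semigroup $\beta$ is subordinate to $\alpha$ when all the differences
$\alpha_t-\beta_t$ are completely positive. Powers~\cite{powers-flows} showed
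that, up to cocycle conjugacy, spatial E$_0$-semigroups are obtained by dilating
CP-semigroups of a special kind, called CP-flows. He also showed that a CP-flow
is encoded by a $q$-weight map $\omega$, which takes values in $\bk$ for an
auxiliary Hilbert space $\fk$. The flow and the map are called $q$-pure if the
CP-flows subordinate to the flow form a chain. The dimension of the range of
$\omega$ is its range rank.

The $q$-pure maps over $\fk=\cc$ were found by Powers~\cite{powers-holyoke}, and
Jankowski~\cite{jankowski} treated families over $\cc^n$ which come from
boundary weight doubles. Jankowski, Markiewicz and Powers~\cite{JMP1} then
characterized the $q$-pure maps of range rank one over every separable $\fk$.
They also compared such maps up to cocycle conjugacy when $\dim\fk<\infty$, and
excluded range rank two for unital maps of type II$_0$. Their later
classification over finite-dimensional spaces~\cite{JMP2} reduces to the range
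rank one case, for which it quotes~\cite{JMP1}. We know of no other proof of the
characterization.

The purpose of this paper is to give a short proof of that characterization,
\cite[Theorem~5.7]{JMP1}, which is our Theorem~\ref{main}. The original proof
follows \cite[Theorem~3.9]{powers-holyoke}. It parametrizes the subordinates of
a scalar boundary weight by showing that a certain ratio is monotone in the
cutoff parameter, and then runs that analysis again with a different
denominator. We need neither the parametrization nor the monotonicity. The gap
in the subordination inequality, suitably normalized, is a positive functional
of norm at most one, and any limit of these gaps will do
(Proposition~\ref{key}). In the other direction, a single formula
(Lemma~\ref{build}) produces all the subordinates that are needed.

The two companion results of \cite{JMP1} also admit short proofs, in greater
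generality. Theorem~\ref{corner} and Corollary~\ref{conjugacy} give the criterion
for $q$-corners and cocycle conjugacy over arbitrary separable spaces. That
statement appears in \cite[Section~2]{JMP2}, where it is noted that the proof
in \cite{JMP1} is for finite dimensions. Theorem~\ref{two} excludes range rank
two for all $q$-weight maps. Neither proof uses the boundary expectations of
\cite{JMP1} or the Choi--Effros product. We do not revisit the results of
\cite{JMP1} on corners between maps that are not $q$-pure, on the
parametrization of maps of range rank two, or on range rank three over $\cc^2$.

Several ingredients are taken from \cite{JMP1}, namely the reduction to
multiples in Lemma~\ref{multiples} and the inequality~\eqref{gap}, the corner
constructed in Theorem~\ref{corner}, and the two subordinates used in
Theorem~\ref{two}. The estimate~\eqref{almost-fixed} is a quantitative form of
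the observation behind \cite[Theorem~3.2]{JMP1}. Our contribution is in the
arguments that connect them.

Section~\ref{sec-prelim} fixes notation. Section~\ref{sec-one} treats range rank
one, and the proof of the main theorem is complete at the end of
Subsection~\ref{sec-purity}. Section~\ref{sec-two} treats range rank two.

\section{Preliminaries}\label{sec-prelim}

Hilbert spaces are separable, and inner products are linear in the second
variable. For maps between operator algebras, $\phi\leq\psi$ means that
$\psi-\phi$ is completely positive. The identity map is denoted by $\iota$.

\subsection{Boundary weight maps}

Let $\fh=\fk\otimes L^2(0,\infty)$, viewed as a space of $\fk$-valued functions.
Operators on $\fk$ act on such functions pointwise. For $S\in\bk$, let
$\Lambda(S)\in\bh$ be multiplication by $e^{-x}S$. For $t>0$, let $E_t$ be the
projection onto the functions supported in $[t,\infty)$. Put
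\[
D=(I-\Lambda(I))^{1/2},\qquad \ah=D\,\bh\,D .
\]

A \emph{boundary weight} is a linear functional $\mu$ on $\ah$ such that
$B\mapsto\mu(DBD)$ is normal. Its truncations $\mu|_t(A)=\mu(E_tAE_t)$ are normal
functionals on $\bh$, and $\mu|_t(A)\to\mu(A)$ as $t\to0+$ for $A\in\ah$. In
particular, $\mu$ is positive if all its truncations are.

Suppose $\mu$ is positive. If $A\in\bh$ is positive and commutes with every
$E_t$, then $\mu|_t(A)$ increases as $t$ decreases to $0$, and we write
$\mu(A)\in[0,\infty]$ for the limit. We call $\mu$ \emph{bounded} if
$\mu(I)<\infty$. Writing $B\mapsto\mu(DBD)$ as a sum of vector functionals gives
measurable $\fk$-valued functions $f_k$ with $\sum_k\|Df_k\|^2<\infty$ and
\[
\mu(A)=\sum_k(f_k,Af_k),\qquad A\in\ah,
\]
where $(f,DBDg)$ stands for $(Df,BDg)$. We say that the sequence $(f_k)$
\emph{represents} $\mu$. Zero terms are allowed.

A \emph{boundary weight map} is a linear map $\omega:\ah\to\bk$ such that
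$\rho\circ\omega$ is a boundary weight for each $\rho\in\bk_*$. This is the
convention of \cite{JMP2}; in \cite{JMP1} the same object is the dualized map
$\breve\omega$. Again we put $\omega|_t(A)=\omega(E_tAE_t)$.

\begin{definition}
A completely positive boundary weight map $\omega$ is a \emph{$q$-weight map}
over $\fk$ if, for each $t>0$, the map $\iota+\omega|_t\Lambda$ is invertible on
$\bk$ and
\[
\pi_t=(\iota+\omega|_t\Lambda)^{-1}\omega|_t
\]
is a completely positive contraction. The family $(\pi_t)$ is the
\emph{generalized boundary representation} of $\omega$. We call $\omega$
\emph{unital} if $\omega(I-\Lambda(I))=I$. Its \emph{range rank} is the dimension
of its range.
\end{definition}

The requirement $\omega(I-\Lambda(I))\leq I$ of \cite{JMP1} is automatic, since
$I-\omega|_t(I-\Lambda(I))$ is the image of $I-\pi_t(I)\geq0$ under
$\iota+\omega|_t\Lambda$. All of our proofs rest on the following two
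rearrangements of the definition of $\pi_t$:
\begin{equation}\label{resolvent}
\omega|_t=(\iota+\omega|_t\Lambda)\,\pi_t,\qquad
\omega|_t=\pi_t\,(\iota+\Lambda\omega|_t).
\end{equation}

\subsection{Comparison of $q$-weight maps}

\begin{definition}
Let $\omega$ and $\eta$ be $q$-weight maps over $\fk$ with generalized boundary
representations $(\pi_t)$ and $(\xi_t)$. Then $\eta$ is a \emph{$q$-subordinate}
of $\omega$, written $\eta\leq_q\omega$, if $\xi_t\leq\pi_t$ for all $t>0$. The
map $\omega$ is \emph{$q$-pure} if its $q$-subordinates are totally ordered by
$\leq_q$.
\end{definition}

\begin{lemma}\label{order}
If $\eta\leq_q\omega$, then $\eta\leq\omega$.
\end{lemma}

\begin{proof}
By \eqref{resolvent},
$\omega|_t-\eta|_t=(\iota+\eta|_t\Lambda)(\pi_t-\xi_t)(\iota+\Lambda\omega|_t)$.
Each factor is completely positive. Let $t\to0+$.
\end{proof}

\begin{definition}
Let $\omega$ and $\eta$ be $q$-weight maps over $\fk_1$ and $\fk_2$. A
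\emph{$q$-corner} from $\omega$ to $\eta$ is a linear map $\gamma$ such that
\begin{equation}\label{block}
\Theta\begin{bmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{bmatrix}
=\begin{bmatrix}\omega(A_{11})&\gamma(A_{12})\\
\gamma^*(A_{21})&\eta(A_{22})\end{bmatrix}
\end{equation}
is a $q$-weight map over $\fk_1\oplus\fk_2$, where
$\gamma^*(A)=\gamma(A^*)^*$. It is \emph{hyper-maximal} if the only
$q$-subordinate of $\Theta$ of this block form with the same corner $\gamma$ is
$\Theta$ itself.
\end{definition}

Since $\Lambda$ acts entrywise, so does the generalized boundary representation
$(\Pi_t)$ of $\Theta$. Its diagonal entries are those of $\omega$ and $\eta$, and
its upper right entry is $\sigma_t=(\iota+\gamma|_t\Lambda)^{-1}\gamma|_t$.

\subsection{CP-flows and E$_0$-semigroups}

A \emph{CP-flow} over $\fk$ is a CP-semigroup $\alpha$ on $\bh$ such that
$\alpha_t(A)V_t=V_tA$ for all $A$ and $t$, where $V_t$ is the right shift by $t$.
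The following results are due to Powers~\cite{powers-flows}; for the
formulation in terms of $q$-weight maps, see \cite[Section~1]{JMP2}. We use them
only to translate our theorems into statements about semigroups.

\begin{theorem}\label{dictionary}
\begin{enumerate}[(i)]
\item CP-flows over $\fk$ correspond bijectively to $q$-weight maps over $\fk$,
and subordination corresponds to $\leq_q$. Unital flows correspond to unital
maps. The minimal dilation of a unital flow, called the induced
E$_0$-semigroup, can be realized as a CP-flow, and is then $q$-pure exactly when
the original flow is.
\item If a unital $q$-weight map induces an E$_0$-semigroup of type II$_0$, then
$\pi_t(E_s)\to0$ $\sigma$-strongly as $t\to0+$, for each $s>0$.
\item Two E$_0$-semigroups of type II$_0$ induced by unital $q$-weight maps are
cocycle conjugate if and only if there is a hyper-maximal $q$-corner between the
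maps.
\end{enumerate}
\end{theorem}

\section{The range rank one case}\label{sec-one}

For a positive boundary weight $\nu$ and a positive $S\in\bk$, write $\nu S$ for
the map $A\mapsto\nu(A)S$. The map $\iota+(\nu S)|_t\Lambda$ is a perturbation of
the identity with values in $\cc S$, and it multiplies $S$ by
$1+\nu|_t(\Lambda(S))\neq0$. So it is invertible, and the generalized boundary
representation of $\nu S$ is
\begin{equation}\label{gbr}
\frac{\nu|_t}{1+\nu|_t(\Lambda(S))}\,S .
\end{equation}
When $\|S\|=1$, these maps are all contractive exactly when
$\nu(I-\Lambda(S))\leq1$. Hence the $q$-weight maps of range rank one are the
maps
\begin{equation}\label{standard}
\omega=\mu T,\qquad T\geq0,\quad \|T\|=1,\quad \mu\geq0,\quad\mu\neq0,\quad
\mu(I-\Lambda(T))\leq1 .
\end{equation}
In the next two subsections $\omega=\mu T$ is as in \eqref{standard}, and
$(\pi_t)$ is its generalized boundary representation.

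\subsection{Subordinates}

\begin{definition}[\cite{powers-holyoke,JMP1}]\label{weight-pure}
A positive boundary weight $\mu$ is \emph{$q$-pure} if the positive boundary
weights $\nu$ satisfying
\[
\frac{\nu|_t}{1+\nu|_t(\Lambda(I))}\leq\frac{\mu|_t}{1+\mu|_t(\Lambda(I))}
\qquad\text{for all }t>0
\]
are exactly the multiples $\lambda\mu$ with $0\leq\lambda\leq1$.
\end{definition}

\begin{lemma}\label{build}
Let $0\leq\nu\leq\mu$ and $0\leq S\leq T$, and suppose that
$\mu|_t(\Lambda(T))-\nu|_t(\Lambda(S))\leq M<\infty$ for all $t>0$. Then
$(1+M)^{-1}\nu S\leq_q\omega$. In particular, $\lambda\omega\leq_q\omega$ for
$0\leq\lambda\leq1$.
\end{lemma}

\begin{proof}
By \eqref{gbr}, the generalized boundary representation of $(1+M)^{-1}\nu S$ is
\[
\frac{\nu|_t}{1+M+\nu|_t(\Lambda(S))}\,S\ \leq\
\frac{\mu|_t}{1+\mu|_t(\Lambda(T))}\,T=\pi_t .
\]
For $0<\lambda\leq1$ take $\nu=\mu$, $S=T$ and $M=\lambda^{-1}-1$. The case
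$\lambda=0$ is trivial.
\end{proof}

\begin{lemma}\label{multiples}
The map $\omega$ is $q$-pure if and only if each of its $q$-subordinates is a
multiple of $\omega$.
\end{lemma}

\begin{proof}
The multiples of $\omega$ which are $q$-subordinates form a chain, by
Lemma~\ref{build} applied to the larger of any two. Conversely, let $\omega$ be
$q$-pure and let $\eta\leq_q\omega$. By Lemmas \ref{build} and \ref{order}, the
closed sets $\{\lambda:\lambda\omega\leq\eta\}$ and
$\{\lambda:\eta\leq\lambda\omega\}$ cover $[0,1]$. The first contains $0$ and the
second contains $1$. By connectedness they have a common point $\lambda$, and
then $\eta=\lambda\omega$.
\end{proof}

\begin{prop}\label{key}
The following are equivalent.
\begin{enumerate}[(a)]
\item Every bounded boundary weight $\vartheta$ with $0\leq\vartheta\leq\mu$ is a
multiple of $\mu$.
\item Every $q$-subordinate of $\omega$ has the form $\mu C$ with
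$0\leq C\leq T$.
\item If $\nu T\leq_q\omega$, then $\nu$ is a multiple of $\mu$.
\item The boundary weight $\mu$ is $q$-pure.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a), and let $\eta\leq_q\omega$ have generalized boundary representation
$(\xi_t)$. Fix a normal state $\rho$ on $\bk$ and put $\nu=\rho\circ\eta$. Then
$0\leq\nu\leq\mu$ by Lemma~\ref{order}. By \eqref{resolvent} and \eqref{gbr},
\begin{equation}\label{gap}
\nu|_t=(\rho+\nu|_t\Lambda)\,\xi_t\leq(\rho+\nu|_t\Lambda)\,\pi_t=c_t\,\mu|_t,
\qquad
c_t=\frac{\rho(T)+\nu|_t(\Lambda(T))}{1+\mu|_t(\Lambda(T))}\in[0,1].
\end{equation}
Since $\mu|_t(I)\leq1+\mu|_t(\Lambda(T))$, the positive functional
$(c_t\mu-\nu)|_t$ has norm
\[
c_t\,\mu|_t(I)-\nu|_t(I)\leq\rho(T)+\nu|_t(\Lambda(T))-\nu|_t(I)\leq1 .
\]
Thus $(c_t\mu-\nu)|_s$ is positive and of norm at most one whenever $t\leq s$.
Let $c$ be a cluster point of $c_t$ as $t\to0+$. Then every truncation of
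$\vartheta=c\mu-\nu$ is positive and of norm at most one. So $\vartheta$ is
bounded and $0\leq\vartheta\leq\mu$. By (a), $\vartheta$ is a multiple of $\mu$,
and hence so is $\nu$. As $\rho$ was arbitrary, $\eta$ vanishes on $\ker\mu$,
which means that $\eta=\mu C$ for some $C\in\bk$. Lemma~\ref{order} gives
$0\leq C\leq T$, proving (b).

Clearly (b) implies (c). To see that (c) implies (a), apply Lemma~\ref{build}
with $\nu=\mu-\vartheta$, $S=T$ and $M=\vartheta(I)$.

Finally, $\mu I$ is also of the form \eqref{standard}, because
$I-\Lambda(I)\leq I-\Lambda(T)$. By \eqref{gbr}, the inequality in
Definition~\ref{weight-pure} says that $\nu I\leq_q\mu I$. In view of Lemmas
\ref{order} and \ref{build}, (d) is therefore condition (c) for the map $\mu I$.
This is equivalent to (a), which does not involve $T$.
\end{proof}

\subsection{$q$-purity}\label{sec-purity}

We can now prove the main theorem.

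\begin{theorem}\label{main}
Let $\fk$ be a separable Hilbert space, and let $\omega=\mu T$ be a $q$-weight
map of range rank one over $\fk$, written as in \eqref{standard}. Then $\omega$
is $q$-pure if and only if all of the following hold:
\begin{enumerate}[(i)]
\item $T$ is a projection;
\item $\mu$ is $q$-pure;
\item if $\rank T>1$, then $\mu(\Lambda(e))=\infty$ for every rank one
projection $e\leq T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\omega$ is $q$-pure. Its $q$-subordinates are multiples of $\omega$ by
Lemma~\ref{multiples}, so (ii) follows from Proposition~\ref{key}.
Lemma~\ref{build} with $\nu=\mu$ shows that any $S$ with $0\leq S\leq T$ and
$\mu(\Lambda(T-S))<\infty$ is a multiple of $T$. This applies to $S=T^2$, since
\[
\Lambda(T-T^2)\leq\Lambda(I-T)\leq I-\Lambda(T).
\]
As $\|T^2\|=\|T\|=1$, we get $T^2=T$, which is (i). If $\rank T>1$ and $e\leq T$
is a rank one projection, then $S=T-e$ is not a multiple of $T$. This gives
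(iii).

Conversely, assume (i)--(iii). We first note that
\begin{equation}\label{rigid}
0\leq S\leq T,\quad \|S\|=1,\quad \mu(\Lambda(T-S))<\infty
\qquad\Longrightarrow\qquad S=T .
\end{equation}
This is clear if $\rank T=1$. If $\rank T>1$ and $S\neq T$, then $T-S$ dominates
a positive multiple of a rank one projection $e\leq T$, which contradicts (iii).

Now let $0\neq\eta\leq_q\omega$, with generalized boundary representation
$(\xi_t)$. By (ii) and Proposition~\ref{key}, $\eta=c\mu S$ with $c>0$,
$\|S\|=1$ and $0\leq cS\leq T$. Since $T$ is a projection, $S=TST\leq T$. For
small $t$ we have $\mu|_t(I)>0$, and the inequality
$\|\xi_t(I)\|\leq\|\pi_t(I)\|$ reads
\[
\frac{c}{1+c\,\mu|_t(\Lambda(S))}\leq\frac{1}{1+\mu|_t(\Lambda(T))},
\qquad\text{that is,}\qquad \mu|_t(\Lambda(T-S))\leq c^{-1}-1 .
\]
So $S=T$ by \eqref{rigid}, and $\eta=c\omega$. By Lemma~\ref{multiples},
$\omega$ is $q$-pure.
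\end{proof}

\begin{remark}\label{unital}
The map $\mu T$ is unital exactly when $T=I$ and $\mu(I-\Lambda(I))=1$. If it
induces an E$_0$-semigroup of type II$_0$, then $\mu$ is unbounded, by
\eqref{gbr} and Theorem~\ref{dictionary}(ii). Such an E$_0$-semigroup is
therefore $q$-pure if and only if $\mu$ dominates no non-zero bounded positive
boundary weight and $\mu(\Lambda(e))=\infty$ for every rank one projection
$e\in\bk$.
\end{remark}

\subsection{$q$-corners}

We turn to the comparison of two $q$-pure maps of range rank one. Nothing in
this subsection is needed for Theorem~\ref{main} or for Section~\ref{sec-two}.

\begin{theorem}\label{corner}
Let $\omega=\mu T_1$ and $\eta=\nu T_2$ be $q$-pure $q$-weight maps of the form
\eqref{standard} over separable Hilbert spaces $\fk_1$ and $\fk_2$. Every
non-zero $q$-corner from $\omega$ to $\eta$ has one-dimensional range. Such a
$q$-corner exists if and only if there are a number $z>0$, a partial isometry
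$U:\fk_1\to\fk_2$ with $U^*U=T_1$ and $UU^*=T_2$, and sequences $(f_k)$ and
$(g_k)$ representing $\mu$ and $\nu$, such that
\begin{equation}\label{close}
\sum_k\|g_k-zUf_k\|^2<\infty .
\end{equation}
If this holds and $\mu$ is unbounded, the $q$-corner can be chosen
hyper-maximal.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $T_1$ and $T_2$ are projections, and \eqref{rigid} holds
for both maps. Put
\[
a_t=1+\mu|_t(\Lambda(T_1)),\qquad b_t=1+\nu|_t(\Lambda(T_2)).
\]
Here $\fh$ denotes $(\fk_1\oplus\fk_2)\otimes L^2(0,\infty)$, and $\Theta$,
$\Pi_t$, $\sigma_t$ are as in and after \eqref{block}.

\smallskip
\emph{Necessity.} Let $\gamma$ be a non-zero $q$-corner. The ranges of the maps
$\gamma|_s$ increase as $s$ decreases, so their union is a non-zero linear space
$\mathcal{R}$. Take any $X\in\mathcal{R}$ of norm one, say $X=\gamma(B)$ with
$B=E_sBE_s$, and let $t\leq s$. Apply $\Theta$ and $\Pi_t$ to the positive
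operator
$\left[\begin{smallmatrix}\|B\|E_s&B\\B^*&\|B\|E_s\end{smallmatrix}\right]$.
The first gives $X=T_1XT_2$. The second gives
$\|\sigma_t(B)\|\leq M/\sqrt{a_tb_t}$, where
$M=\|B\|\sqrt{\mu(E_s)\nu(E_s)}$. By the second identity in \eqref{resolvent},
$X=\sigma_t(B)+\sigma_t(\Lambda(X))$. Hence
\begin{equation}\label{almost-fixed}
\|X-\sigma_t(\Lambda(X))\|\leq M/\sqrt{a_tb_t}.
\end{equation}

Choose unit vectors $v_t\in T_1\fk_1$ and $u_t\in T_2\fk_2$ with
$\re(v_t,Xu_t)\geq1-1/\sqrt{a_tb_t}$, and set
\[
\varphi_t(A)=b_t\,\big(v_t\oplus u_t,\ \Pi_t(A)(v_t\oplus u_t)\big),\qquad
z_t=\sqrt{b_t/a_t},\qquad
P=\begin{bmatrix}T_1&-X\\-X^*&T_2\end{bmatrix}\geq0 .
\]
The functional $\varphi_t$ is positive, and it restricts to $z_t^2\mu|_t$ and
$\nu|_t$ on the two diagonal blocks. By \eqref{almost-fixed},
\[
0\leq\varphi_t(\Lambda(P))
=b_t\Big(2-\frac1{a_t}-\frac1{b_t}
-2\re\big(v_t,\sigma_t(\Lambda(X))u_t\big)\Big)
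\leq2(M+1)z_t-z_t^2-1 .
\]
So $z_t$ stays in a compact subset of $(0,\infty)$, and
$\varphi_t(\Lambda(P))\leq(M+1)^2$.

The functionals $\varphi_t(D\,\cdot\,D)$ on $\bh$ have norm at most $z_t^2+1$.
Pass to a subnet of $t\to0+$ along which they converge weak$^*$ and
$z_t\to z>0$. This yields a positive functional $\varphi$ on $\ah$ with diagonal
blocks $z^2\mu$ and $\nu$. For $A\geq0$ we have
$\varphi(A)\leq2z^2\mu(A_{11})+2\nu(A_{22})$. A positive functional dominated by
a normal one is normal, so $\varphi$ is a boundary weight. Moreover,
$\varphi|_r(\Lambda(P))=\lim\varphi_t(E_r\Lambda(P))\leq(M+1)^2$ for every $r>0$.
Since $\varphi(D^2)$ is finite as well, $\varphi(P\otimes I)<\infty$.

Represent $\varphi$ by a sequence $(zf_k\oplus g_k)$. Then $(f_k)$ represents
$\mu$ and $(g_k)$ represents $\nu$. Completing the square in two ways gives
\begin{align*}
\varphi(P\otimes I)
&=\sum_k\|T_2g_k-zX^*f_k\|^2+z^2\mu\big((T_1-XX^*)\otimes I\big)\\
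&=\sum_k\|zT_1f_k-Xg_k\|^2+\nu\big((T_2-X^*X)\otimes I\big).
\end{align*}
All four terms are non-negative, and therefore finite. By \eqref{rigid},
$XX^*=T_1$ and $X^*X=T_2$. Since also
$\sum_k\|(I-T_2)g_k\|^2\leq\nu(I-\Lambda(T_2))\leq1$, we obtain \eqref{close}
with $U=X^*$.

We have shown that each non-zero element of $\mathcal{R}$ is a multiple of a
unitary from $T_2\fk_2$ onto $T_1\fk_1$. Let $Y\in\mathcal{R}$, and let $\zeta$
be in the spectrum of $X^*Y$ on $T_2\fk_2$. Then $Y-\zeta X\in\mathcal{R}$ is not
invertible, so it is zero. Thus $\mathcal{R}=\cc X$, and letting $s\to0+$ shows
that the range of $\gamma$ is $\cc X$.

\smallskip
\emph{Sufficiency.} Assume \eqref{close}, and let
$\tau(B)=\sum_k(f_k,Bg_k)$. In $\fk_2\otimes L^2(0,\infty)\otimes\ell^2$ consider
the vectors
\[
F_t=\big(\Lambda(T_2)^{1/2}E_tUf_k\big)_k,\qquad
G_t=\big(\Lambda(T_2)^{1/2}E_tg_k\big)_k .
\]
Then $a_t=1+\|F_t\|^2$, $b_t=1+\|G_t\|^2$ and
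$\tau|_t(\Lambda(U^*))=(F_t,G_t)$. By \eqref{close}, $\|G_t-zF_t\|^2$ increases
to a finite limit $R$ as $t\to0+$.

If $\mu$ is unbounded, then $\|F_t\|\to\infty$, so that
\begin{equation}\label{ratios}
\|G_t\|^2/\|F_t\|^2\to z^2,\qquad (F_t,G_t)/\|F_t\|^2\to z .
\end{equation}
In particular $\tau\neq0$. If $\mu$ is bounded, then so is $\nu$ by
\eqref{close}. By Proposition~\ref{key}(a), each is then represented by a single
non-zero square integrable function. We use those two functions as our
sequences, so that \eqref{close} still holds and again $\tau\neq0$.

Define
\[
\lambda=\frac{2z}{1+z^2+R}\leq1,\qquad \gamma(B)=\lambda\tau(B)U^*,\qquad
c_t=1+\lambda(F_t,G_t).
\]
The arithmetic-geometric mean inequality gives
\[
2z\sqrt{a_tb_t}\leq z^2a_t+b_t=1+z^2+\|G_t-zF_t\|^2+2z\re(F_t,G_t)
\leq\frac{2z}{\lambda}\re c_t .
\]
So $|c_t|\geq\lambda\sqrt{a_tb_t}>0$. As in \eqref{gbr}, it follows that
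$\sigma_t$ exists and equals $\lambda c_t^{-1}\tau|_t(\cdot)U^*$.

For $|w|\leq1$, the map
\[
\Phi_w(A)=\begin{bmatrix}\mu(A_{11})T_1&w\tau(A_{12})U^*\\
\overline{w}\tau^*(A_{21})U&\nu(A_{22})T_2\end{bmatrix}
\]
is completely positive. Indeed, for $|w|=1$ it is the $M_2(\cc)$-valued map
$A\mapsto\sum_kW_k^*AW_k$, with $W_k(\alpha,\beta)=\alpha f_k\oplus w\beta g_k$,
followed by the $*$-homomorphism that sends the matrix units to
$T_1,U^*,U,T_2$. The general case follows by convexity. Now
$\Theta=\Phi_\lambda$, and $\Pi_t$ is $\Phi_w|_t$, for
$w=\lambda\sqrt{a_tb_t}/c_t$, multiplied on both sides by
$a_t^{-1/2}I\oplus b_t^{-1/2}I$. So both maps are completely positive. Finally,
$\Pi_t(I)$ is block diagonal with contractive entries. Hence $\gamma$ is a
non-zero $q$-corner.

\smallskip
\emph{Hyper-maximality.} Let $\mu$ be unbounded, and let $\Theta'\leq_q\Theta$ be
of block form with the corner $\gamma$ just constructed. By
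Lemma~\ref{multiples}, its diagonal entries are $s_1\omega$ and $s_2\eta$ with
$s_1,s_2\in[0,1]$. Both are non-zero because $\gamma\neq0$. Put
$a_t'=1+s_1\|F_t\|^2$ and $b_t'=1+s_2\|G_t\|^2$, and define $P$ as above with
$X=U^*$. For $t<r$, apply the generalized boundary representation of $\Theta'$
at $t$ to $(E_t-E_r)\Lambda(P)\geq0$. Evaluating the result on $v\oplus Uv$, for a
unit vector $v\in T_1\fk_1$, we find
\[
\frac{a_r'}{a_t'}+\frac{b_r'}{b_t'}\leq2\re\frac{c_r}{c_t}.
\]
Multiply by $z^2\|F_t\|^2$ and let $t\to0+$. By \eqref{ratios} this gives
$z^2a_r'/s_1+b_r'/s_2\leq(2z/\lambda)\re c_r$, which is to say
\[
\frac{z^2}{s_1}+\frac1{s_2}+\|G_r-zF_r\|^2\leq z^2+1+R .
\]
Letting $r\to0+$ forces $s_1=s_2=1$.
\end{proof}

\begin{remark}
In \cite[Theorem~5.14]{JMP1} the two maps live on orthogonal subspaces of one
finite-dimensional space, where $U$ extends to a unitary. That statement also
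asks that $f_k$ and $g_k$ take values in the ranges of $T_1$ and $T_2$. This is
automatic when $\mu((I-T_1)\otimes I)=\nu((I-T_2)\otimes I)=0$, as in the unital
case, and cannot be arranged otherwise. We have followed \cite{JMP2} in omitting
it.
\end{remark}

\begin{cor}\label{conjugacy}
Let $\mu I$ and $\nu I$ be unital $q$-pure $q$-weight maps over separable Hilbert
spaces $\fk_1$ and $\fk_2$ which induce E$_0$-semigroups of type II$_0$. These
are cocycle conjugate if and only if \eqref{close} holds for some $z>0$, some
unitary $U:\fk_1\to\fk_2$, and some sequences representing $\mu$ and $\nu$. In
particular, cocycle conjugacy implies $\dim\fk_1=\dim\fk_2$.
\end{cor}

\begin{proof}
The weight $\mu$ is unbounded by Remark~\ref{unital}. The zero corner is not
hyper-maximal, since $0\leq_q\Theta$. Now combine Theorem~\ref{corner} with
Theorem~\ref{dictionary}(iii).
\end{proof}

\section{The range rank two case}\label{sec-two}

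The next theorem contains \cite[Corollary~6.4]{JMP1}, which assumes that the map
is unital and of type II$_0$.

\begin{theorem}\label{two}
No $q$-weight map of range rank two over a separable Hilbert space is $q$-pure.
\end{theorem}

\begin{proof}
Let $\omega$ have range rank two. The positive operators in its range form a
closed convex cone which spans a real plane and contains no line. Such a cone is
generated by two linearly independent elements $e_1,e_2$, which we take of norm
one. By \eqref{resolvent}, the range of $\pi_t$ lies in that of $\omega$. Hence
\[
\omega=\mu_1e_1+\mu_2e_2,\qquad \pi_t=\ell_1e_1+\ell_2e_2,
\]
where $\mu_1,\mu_2$ are linearly independent positive boundary weights and
$\ell_1,\ell_2$ are positive functionals depending on $t$. We have
$\ell_1(I)\leq1$ and $\ell_1=\ell_1(E_t\,\cdot\,E_t)$, so
$\ell_1(\Lambda(e_1))\leq e^{-t}<1$.

The $e_1$-coordinate of the second identity in \eqref{resolvent} is
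$\mu_1|_t=\ell_1+\ell_1(\Lambda(e_1))\mu_1|_t+\ell_1(\Lambda(e_2))\mu_2|_t$. We
rewrite it as
\[
(\mu_1-h_t\mu_2)|_t=\frac{\ell_1}{1-\ell_1(\Lambda(e_1))},\qquad
h_t=\frac{\ell_1(\Lambda(e_2))}{1-\ell_1(\Lambda(e_1))}\geq0 .
\]
This functional is positive and takes the value $h_t$ at $\Lambda(e_2)$. So for
$t\leq s$,
\[
(\mu_1-h_t\mu_2)|_s\geq0,\qquad (\mu_1-h_t\mu_2)|_s(\Lambda(e_2))\leq h_t .
\]
Since $\mu_2\neq0$, the first inequality keeps $h_t$ bounded as $t\to0+$. Let
$\kappa$ be a cluster point and put $\nu=\mu_1-\kappa\mu_2$. Then $\nu$ is a
non-zero positive boundary weight with $\nu(\Lambda(e_2))\leq\kappa$.

The first identity in \eqref{resolvent} says that
$\mu_i|_t=\ell_i+\sum_j\mu_i|_t(\Lambda(e_j))\ell_j$. Therefore, for every $t>0$,
\[
\nu|_t=\big(1+\nu|_t(\Lambda(e_1))\big)\ell_1
+\big(\nu|_t(\Lambda(e_2))-\kappa\big)\ell_2
\leq\big(1+\nu|_t(\Lambda(e_1))\big)\ell_1 .
\]
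By \eqref{gbr}, the generalized boundary representation of $\nu e_1$ is dominated
by $\ell_1e_1\leq\pi_t$. Thus $\nu e_1\leq_q\omega$. Exchanging the indices gives
a second non-zero $q$-subordinate $\nu'e_2$. Neither of $e_1,e_2$ is dominated by
a multiple of the other, so by Lemma~\ref{order} these two $q$-subordinates are
not comparable.
\end{proof}

\end{document}
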